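\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\mm{\mathfrak{m}}
\def\eps{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dist}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\Res}{Res}

\title{Oscillations in the count of Markov triples and simple geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
McShane and Rivin conjectured that the error in Zagier's formula for the
number of Markov triples below $x$ is $O((\log x)^{1/2+\eps})$. We prove
that the exponent $1/2$ cannot be lowered and that, on the Riemann
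hypothesis, the $\eps$ cannot be removed: the error is
$\Omega(\sqrt{\log x}\,(\log\log\log x)^{1/4-\eps})$. On infinitely many
branches of the Markov tree this holds unconditionally. We also show that
the conjectured bound holds on average on every branch if and only if the
Riemann hypothesis is true. The proofs rest on a study of the theta function
of the McShane--Rivin norm near the imaginary axis.
\end{abstract}
\maketitle

\section{Introduction}
The solutions of
\[p^2+q^2+r^2=3pqr\]
in positive integers $p\le q\le r$ are the Markov triples. Apart from
$(1,1,1)$ and $(1,1,2)$ they form a binary tree with root $(1,2,5)$, in which
the children of $(p,q,r)$ are $(p,r,3pr-q)$ and $(q,r,3qr-p)$; see
\cite{Aigner}.

Let $M(x)$ be the number of Markov triples with $r\le x$. Zagier \cite{Zagier}
found the constant $C=0.1807\ldots$ for which
\[E(x)=M(x)-C(\log 3x)^2\]
is $O(\log x(\log\log x)^2)$. McShane and Rivin \cite{MR1} removed one factor
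$\log\log x$. Risager \cite{Risager} recently obtained
$E(x)\ll\log x/(\log\log x)^{3/10-\eps}$, with exponent $1/2$ in the
denominator under the quasi-Riemann hypothesis. The conjecture of McShane and
Rivin \cite[Conj.~4.3]{MR2} is
\begin{equation}\label{eq:conj}
E(x)\ll_\eps(\log x)^{1/2+\eps}.
\end{equation}
In Risager's computations, which reach $x=10^{30000}$, all sampled values of
$E(x)/\sqrt{\log x}$ lie between $-1.2$ and $1.2$. We show that $\sqrt{\log x}$
is a true lower bound, and that the apparent boundedness of this ratio is
incompatible with the Riemann hypothesis (RH).

\begin{thm}\label{thm:main}
We have $E(x)=\Omega_\pm(\sqrt{\log x})$. If RH holds, then for every
$\theta<1/4$
\begin{equation}\label{eq:omega}
\limsup_{x\to\infty}\frac{\abs{E(x)}}{\sqrt{\log x}\,(\log\log\log x)^\theta}=\infty .
\end{equation}
\end{thm}

The \emph{branch} of a triple $\mm$ in the tree consists of $\mm$ and its
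descendants. The number of its members with largest entry at most $x$ is
$C_\mm(\log 3x)^2+E_\mm(x)$, where $C_\mm>0$ and $E_\mm(x)=o((\log x)^2)$. For
$\mm=(1,2,5)$ we have $E_\mm=E+O(1)$. Theorem~\ref{thm:main} holds for every
branch, and for many branches no hypothesis is needed.

\begin{thm}\label{thm:branch}
There is a constant $K_0$ such that \eqref{eq:omega} holds unconditionally for
$E_\mm$ whenever $\mm=(p,q,r)$ satisfies $q\ge(3p)^{K_0}$.
\end{thm}

In the other direction, we determine when \eqref{eq:conj} holds after one
averaging.

\begin{thm}\label{thm:average}
Let $1/2\le\vartheta<1$. Then $\zeta(s)\ne0$ for $\Re s>\vartheta$ if and only
if, for every $\mm$ and every $\eps>0$,
\begin{equation}\label{eq:average}
\frac1{\log x}\int_1^xE_\mm(y)\,\frac{dy}y\ll_{\mm,\eps}(\log x)^{\vartheta+\eps}.
\end{equation}
\end{thm}

Thus RH implies \eqref{eq:conj} on average, and \eqref{eq:conj} for all
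branches implies RH. The zero-free half-plane announced in \cite{OpenAI} gives
\eqref{eq:average} with $\vartheta=7/8$, which is a power saving on average.

We add some remarks on scope and method.
\begin{enumerate}
\item We do not prove \eqref{eq:conj}, or any pointwise power saving. That
appears to need new Diophantine information on the slopes of the
McShane--Rivin ball. For instance, we cannot exclude a tangent of rational
slope at an irrational direction. Our arguments work whatever the Diophantine
nature of these slopes may be.

\item If RH fails, then \eqref{eq:omega} still holds for $E$, unless every
zero of $\zeta$ to the right of the critical line is also a zero of the
function $Z$ of Section~\ref{sec:theta}. We can rule out this coincidence for
the branches in Theorem~\ref{thm:branch}, but not for the whole tree.

\item The results are special cases of theorems on simple closed geodesics of
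an arbitrary once-punctured hyperbolic torus, proved in
Section~\ref{sec:count}. These concern primitive lattice points in a convex
body which is exponentially close to a polygon. The underlying near-additivity
of lengths goes back to Zagier \cite{Zagier}; it was developed geometrically
by Doan, Li and Nguyen \cite{DLN} and used in \cite{Risager}. Double zeta
functions were applied to triangles by Hardy and Littlewood \cite{HL}. For
lattice polygons the primitive error term is much larger, see \cite{BMNR}.

\item The plan for \eqref{eq:omega} is that of Littlewood \cite{Littlewood}:
find one large value of a sum over zeros, and reproduce it by Dirichlet's
theorem. As in Jurkat's work on the Mertens function \cite{Jurkat}, the large
value is found at an argument where nothing is being counted. The closest
result known to us is the oscillation theorem of Kaczorowski and Wiertelak
\cite{KW} for Euler's function. The main work here is to produce a value of
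power size (Section~\ref{sec:large}), and to reproduce it without bounds on the
residues (Section~\ref{sec:recurrence}).
\end{enumerate}

\section{Branches of the Markov tree and simple geodesics}\label{sec:branches}
Let $X$ be a complete finite-area hyperbolic once-punctured torus. Its oriented
simple closed geodesics correspond to the primitive vectors of
$H_1(X,\ZZ)\cong\ZZ^2$, and their lengths extend to a norm $v\mapsto\ell_v$ on
$\RR^2$ \cite{MR1}. Let $B_X$ be its unit ball. The traces
$t_v=2\cosh(\ell_v/2)$ satisfy
\begin{equation}\label{eq:fricke}
t_{u+v}+t_{u-v}=t_ut_v,\qquad t_{u+v}t_{u-v}=t_u^2+t_v^2
\end{equation}
for every basis $u,v$ of $\ZZ^2$; see \cite[Secs.~2--3]{Risager}.

A \emph{Farey cone} is the open cone spanned by a basis of $\ZZ^2$. A
\emph{sector} $\Cc$ is a nonempty finite union of disjoint Farey cones. Put
\[
P_\Cc(R)=\#\{v\in\Cc\cap\ZZ^2_{\mathrm{prim}}:\ell_v\le R\}=c_\Cc R^2+E_\Cc(R),
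\qquad c_\Cc=\frac{\vol(B_X\cap\Cc)}{\zeta(2)},
\]
so that $E_\Cc(R)=o(R^2)$. If $\Cc$ consists of the four open quadrants, then
$P_\Cc$ counts all but four of the oriented simple closed geodesics.

On the modular torus the vectors $(1,0)$, $(2,1)$, $(3,1)$ have traces
$3,6,15$ in a suitable basis. By \eqref{eq:fricke}, replacing a pair $u,v$ by
$u,u+v$ or by $u+v,v$ replaces the triple $\frac13(t_u,t_v,t_{u+v})$ by its
two children. Hence the branch of $\mm=(p,q,r)$ corresponds to the primitive
vectors in a Farey cone $\Cc$ whose generators have traces $3p$ and $3q$, and
\begin{equation}\label{eq:dictionary}
E_\mm(x)=E_\Cc(L_x)+O(1),\qquad
L_x=2\operatorname{arcosh}(3x/2)=2\log 3x+O(x^{-2}).
\end{equation}

From now on $X$ and $\Cc$ are arbitrary, and implied constants may depend on
them. Repeated subdivision of the cones of $\Cc$ produces every primitive
$w\in\Cc$ exactly once as the sum $u+v$ of the generators of a subcone. We
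call $u,v$ the \emph{parents} of $w$ and put
\[\Lambda_w=\ell_u+\ell_v,\qquad \delta_w=\Lambda_w-\ell_w\ge0.\]
If $w=au_0+bv_0$, where $u_0,v_0$ span the component of $\Cc$ containing $w$,
we put $\hgt w=a+b$. Then $\hgt w\asymp\ell_w\asymp\Lambda_w$.

\begin{lemma}\label{lem:defect}
We have $\delta_w\ll e^{-\ell_w}$.
\end{lemma}
\begin{proof}
Suppose $\ell_u\le\ell_v$. The unit vectors $u/\ell_u$ and $v/\ell_v$ lie in a
fixed pointed cone and have determinant $\pm1/(\ell_u\ell_v)$. So, with
finitely many exceptions, $u-(\ell_u/\ell_v)v$ has norm at most $\ell_u/2$.
Then $\ell_{u+v}>\ell_{u-v}$, and solving \eqref{eq:fricke} gives
\[2t_w=t_ut_v+\sqrt{d^2-16},\qquad d=4\sinh(\ell_u/2)\sinh(\ell_v/2).\]
On the other hand $4\cosh(\Lambda_w/2)=t_ut_v+d$. Therefore
\[\delta_w\sinh(\ell_w/2)\le2\cosh(\Lambda_w/2)-t_w\le8/d\ll e^{-\Lambda_w/2}.\qedhere\]
\end{proof}

\section{The theta function of a sector}\label{sec:theta}
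We write $s=\sigma+it$ and $z=x+iy$ with $x>0$, and $\dist{\cdot}$ denotes the
distance to the nearest integer. Define, for $\sigma>2$,
\[
\Theta(z)=\sum_{v\in\Cc\cap\ZZ^2}e^{-2\pi z\ell_v},\qquad
Z(s)=\sum_{v\in\Cc\cap\ZZ^2}\ell_v^{-s},\qquad
F(s)=\frac{Z(s)}{\zeta(s)}=\sum_{v\in\Cc\cap\ZZ^2_{\mathrm{prim}}}\ell_v^{-s}.
\]
Trivially, for some $c>0$,
\begin{equation}\label{eq:trivial}
\abs{\Theta(z)}\le\Theta(x)\ll x^{-2}e^{-cx},\qquad\Theta'(z)\ll x^{-3}.
\end{equation}

\subsection{Subdividing cones}
Put $g_\ell(z)=(e^{2\pi\ell z}-1)^{-1}$ and $g_v=g_{\ell_v}$. The primitive
vectors of height at most $H$ cut $\Cc$ into $O(H^2)$ Farey cones. Let $\Fc_H$
be the set of their pairs of generators, and let
\[\Theta_H=\sum_{(u,v)\in\Fc_H}g_ug_v+\sum_{\hgt w\le H}g_w .\]
This is the theta function of the piecewise linear interpolation of $\ell$ on
these cones. The interpolation is at least $\ell$, and it equals $\ell$ at any
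given lattice point once $H$ is large. Hence $\Theta_H\to\Theta$.

Since $g_\ell g_{\ell'}=g_{\ell+\ell'}(1+g_\ell+g_{\ell'})$, subdividing a cone
at $w=u+v$ adds
\[\Delta_w=(g_{\ell_w}-g_{\Lambda_w})(1+g_u+g_v)\]
to this function. As $g_\ell\ll1/x$ and $\partial_\ell g_\ell\ll\abs z/x^2$ for
$\ell\gg1$, we obtain
\begin{equation}\label{eq:series}
\Theta=\Theta_H+\sum_{\hgt w>H}\Delta_w,\qquad
\Delta_w(z)\ll\delta_w\abs zx^{-2}(1+x^{-1}).
\end{equation}
We also have $g_v(z)\ll(x+\dist{y\ell_v})^{-1}$. If $Y$ is large,
$H=\lceil\log^2Y\rceil$, $Y^{-3}\le x\le2$ and $\abs z\le Y^3$, then
Lemma~\ref{lem:defect} therefore gives
\begin{equation}\label{eq:polygon}
\Theta(z)=\Theta_H(z)+O(1)\ll\sum_{(u,v)\in\Fc_H}
\frac1{(x+\dist{y\ell_u})(x+\dist{y\ell_v})}.
\end{equation}

We shall study $\Theta$ on rays close to the imaginary axis. For $T\ge T_0$,
a large constant, put
\[\omega_T=e^{i(\pi/2-1/T)},\qquad h_T=\frac1{100\log T}.\]
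At $z=h\omega_T$ we have $x\asymp h/T$.

\begin{lemma}\label{lem:origin}
There are constants $a_0,a_1,a_2$ such that
$\Theta^*(z)=\Theta(z)-\sum_ja_jz^{-j}$ satisfies $\Theta^*(h\omega_T)\ll h$
for $0<h\le h_T$, uniformly in $T$.
\end{lemma}
\begin{proof}
Let $r_w=1/(2\Lambda_w)$. In the disc $\abs z\le r_w$, the only singularity of
the meromorphic function $\Delta_w$ is a pole of order at most two at $0$. On
the boundary circle $g_u,g_v\ll\Lambda_w$, and $\partial_\ell g_\ell\ll1$ for
$\ell_w\le\ell\le\Lambda_w$. So the $n$th Laurent coefficient of $\Delta_w$ is
\begin{equation}\label{eq:laurent}
\ll\delta_w\Lambda_wr_w^{-n}.
\end{equation}
Remove from $\Delta_w$ the terms with $n\le0$. What remains is
$O(\delta_w\Lambda_w^2\abs z)$ if $\abs z\le r_w/2$, and is
$\Delta_w(z)+O(\delta_w\Lambda_w^2\abs z)$ otherwise. Sum over $w$, using
\eqref{eq:series} with $H=1$ and the Laurent expansion of $\Theta_1$. For small
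$\abs z$ this gives
\[
\Theta^*(z)\ll\abs z+x^{-3}\sum_{\Lambda_w>1/(4\abs z)}\delta_w
\ll\abs z+x^{-3}e^{-1/(8\abs z)}.
\]
Finally $T^3h^{-3}e^{-1/(8h)}\ll h$ for $h\le h_T$.
\end{proof}

\subsection{Mellin transforms}
Put $D_T(s)=(2\pi\omega_T)^{-s}\Gamma(s)Z(s)$. For $\sigma>2$ this is the
Mellin transform of $\Theta(h\omega_T)$, so
\begin{equation}\label{eq:continuation}
D_T(s)=\int_0^1\Theta^*(h\omega_T)h^{s-1}dh+\sum_{j=0}^2\frac{a_j\omega_T^{-j}}{s-j}
+\int_1^\infty\Theta(h\omega_T)h^{s-1}dh.
\end{equation}
This continues $Z$ to $\sigma>-1$, with at most simple poles at $1$ and $2$.
Hence $F(s)-2c_\Cc/(s-2)$ is meromorphic there, and its poles are among the
nontrivial zeros of $\zeta$. By Stirling's formula, for bounded $\sigma$,
\begin{equation}\label{eq:stirling}
\abs{D_T(s)}\asymp\abs{Z(s)}t^{\sigma-1/2}e^{-t/T}\quad(t\ge1),\qquad
D_T(s)\ll\abs{Z(s)}e^{-\abs t}\quad(t\le-1).
\end{equation}

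For fixed non-integral $\sigma\in(-1,2)$, formula \eqref{eq:continuation} says
that $D_T$ is the Mellin transform of $\Theta_\sigma(h\omega_T)$, where
$\Theta_\sigma=\Theta-\sum_{j>\sigma}a_jz^{-j}$. Using Lemma~\ref{lem:origin}
for $h\le h_T$ and \eqref{eq:trivial} for $h\ge T$, we get for $k=1,2$
\begin{equation}\label{eq:ranges}
\int_0^\infty\abs{h^\sigma\Theta_\sigma(h\omega_T)}^k\frac{dh}h
\ll\int_{h_T}^T\abs{h^\sigma\Theta(h\omega_T)}^k\frac{dh}h
+T^{k\sigma}+(\log T)^{3k}.
\end{equation}

\begin{lemma}\label{lem:growth}
The function $Z$ grows at most polynomially in $-1/2\le\sigma\le3$,
$\abs t\ge1$. For fixed $0<\sigma<1$ and $\abs t\ge1$ we have
$Z(s)\ll\abs t^{3/2-\sigma+\eps}$.
\end{lemma}
\begin{proof}
We may take $t=T\ge T_0$. The first claim follows from
\eqref{eq:continuation}, \eqref{eq:stirling}, \eqref{eq:trivial} and
Lemma~\ref{lem:origin}. For the second, let $h_T\le Q\le T$ and use
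\eqref{eq:polygon} with $Y=T$. Bounding one factor by $O(T/Q)$ and integrating
the other gives $\int_Q^{2Q}\abs{\Theta(h\omega_T)}dh\le T^{1+o(1)}$. By
\eqref{eq:ranges} we get $\abs{D_T(s)}\le T^{1+o(1)}$, and \eqref{eq:stirling}
finishes the proof.
\end{proof}

\section{Large values near the imaginary axis}\label{sec:large}
A term $g_ug_v$ is large when $y\ell_u$ and $y\ell_v$ are both close to
integers. We have no control over how often this happens, and different terms
might cancel. We deal with the first difficulty by choosing the best
approximation available, and with the second by positivity.

\begin{prop}\label{prop:spike}
There is a sequence of $T\to\infty$, and for each such $T$ there are $A\ge1$
and $h_0\ge T^{-o(1)}$ with $Ah_0^2=T^{1+o(1)}$, such that the following hold.
\begin{enumerate}
\item[(i)] We have $\abs{\Theta(h\omega_T)}\ge AT^{1-o(1)}$ on an interval of
length $h_0T^{-1-o(1)}$ containing $h_0$.
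\item[(ii)] Uniformly for $T_0\le S\le T$, for $h_S\le Q\le S$, and for sets
$\mathcal H\subset[Q,2Q]$ whose points are at least $Q/S$ apart,
\[\sum_{h\in\mathcal H}\abs{\Theta(h\omega_S)}\le AS\,T^{o(1)}.\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be large and $H=\lceil\log^2Y\rceil$. Let $L\asymp H$ be the largest
length of a generator in $\Fc_H$. Put
\[
\beta_{u,v}(y)=\max(\dist{y\ell_u},\dist{y\ell_v}),\qquad
A=\max_{(u,v)\in\Fc_H}\ \max_{y\ge1/L}\
\min\Bigl(\frac Y{y^2},\frac1{y\beta_{u,v}(y)}\Bigr).
\]
Taking $y=1$ shows that $A\ge1$. By definition,
\begin{equation}\label{eq:repulsion}
\max\bigl(y/Y,\beta_{u,v}(y)\bigr)\ge\frac1{Ay}
\qquad\text{for all }(u,v)\in\Fc_H,\ y\ge1/L.
\end{equation}

\emph{The choice of scale.} We claim that for some $c>0$ and a sequence of
$Y\to\infty$ there are $(u,v)\in\Fc_H$, $y\ge1/L$ and
$\beta\ge\beta_{u,v}(y)$ with
\begin{equation}\label{eq:choice}
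Ay\beta=Y^{o(1)},\qquad Y^c\le y/\beta\le Y^{1+o(1)}.
\end{equation}
Suppose first that $A\ge Y^{2c}$ for some $c>0$ and arbitrarily large $Y$.
Take $u,v,y$ attaining the maximum and $\beta=1/(Ay)$. Then $y/\beta=Ay^2$
lies between $Y^{2c}L^{-2}$ and $Y$. In the remaining case $A=Y^{o(1)}$. Take
any pair and $\beta=Y^{-1/2}$. Dirichlet's theorem gives $y=j/\ell_u$ with
$1\le j\le Y^{1/2}$ and $\beta_{u,v}(y)\le\beta$, and \eqref{eq:repulsion}
forces $y=Y^{1/2+o(1)}$. This proves the claim. Note that \eqref{eq:choice}
implies $Y^{-1-o(1)}\le\beta\le Y^{-c/2+o(1)}$.

\emph{Proof of} (i). Let $K=\lceil L^3\rceil$ and $x=4K\beta$. The Fej\'er
kernel $\sum_{\abs k<K}(1-\abs k/K)e^{2\pi ik\xi}$ is nonnegative, and it is
at least $K/3$ when $\dist\xi\le1/(2K)$. The vectors $au+bv$ with
$1\le a,b\le1/(Lx)$ satisfy
\[\dist{y(a\ell_u+b\ell_v)}\le\frac1{2K},\qquad x(a\ell_u+b\ell_v)\le2.\]
Keeping only these vectors, we find
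\[\sum_{\abs k<K}\Bigl(1-\frac{\abs k}K\Bigr)\Theta_H(x+iky)\gg K(Lx)^{-2}.\]
The term $k=0$ is $O(x^{-2})$, which is of smaller order, and the terms
$\pm k$ are conjugate. By \eqref{eq:polygon}, some $1\le k<K$ therefore has
$\abs{\Theta(x+iky)}\gg(Lx)^{-2}$. Define $h_0$ and $T$ by
$x+iky=h_0\omega_T$. Then
\[h_0=yY^{o(1)},\qquad T=(y/\beta)Y^{o(1)}.\]
By \eqref{eq:choice} we may write $T^{o(1)}$ for $Y^{o(1)}$, and we have
$Ah_0^2=T^{1+o(1)}$ and $(Lx)^{-2}=AT^{1+o(1)}$. By \eqref{eq:trivial} the
lower bound persists, up to a constant, along a piece of the ray of length
$\gg x/L^2=h_0T^{-1+o(1)}$.

\emph{Proof of} (ii). Write now $y=h\cos(1/S)$. By \eqref{eq:polygon} it is
enough to bound, for one pair in $\Fc_H$ with lengths $\ell,\ell'$,
\[\sum_{h\in\mathcal H}\frac1{(Q/S+\dist{y\ell})(Q/S+\dist{y\ell'})}.\]
Split $\mathcal H$ into $Y^{o(1)}$ classes on which the two factors in the
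denominator lie in $(\beta_1/2,\beta_1]$ and $(\beta_2/2,\beta_2]$. By symmetry
assume $\beta_1\le\beta_2$. Let $\mathcal J$ be the set of nearest integers to
the numbers $y\ell$ in one class. Each $j\in\mathcal J$ comes from
$O(\beta_1S/Q)$ points, and satisfies
\[0\le j\le2Q\ell+1,\qquad\dist{j\ell'/\ell}\ll L\beta_2.\]
For distinct $j,j'\in\mathcal J\cup\{0\}$ put $y'=\abs{j-j'}/\ell\ge1/L$.
Since $Q\ge Y^{-o(1)}$ and $\beta_2\ge Q/S$, both $y'/Y$ and
$\beta_{u,v}(y')$ are at most $\beta_2Y^{o(1)}$. So \eqref{eq:repulsion} gives
$y'\ge Y^{-o(1)}/(A\beta_2)$, and $\mathcal J$ has at most $AQ\beta_2Y^{o(1)}$
positive elements. If $0\in\mathcal J$, then $\beta_2\gg Q\ge Y^{-o(1)}$, so
the same bound holds for $\#\mathcal J$. The class therefore contributes at
most
\[AQ\beta_2\cdot\frac{\beta_1S}Q\cdot\frac{Y^{o(1)}}{\beta_1\beta_2}=AS\,Y^{o(1)}.\qedhere\]
\end{proof}

\section{Poles at the zeros of the zeta function}\label{sec:poles}
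A zero of $\zeta$ affects the count only if it is not cancelled by a zero of
$Z$. We give two results which limit such cancellation. We shall use that
every interval $[U_0,U_0+1]$ with $U_0$ large contains a $U$ such that
\begin{equation}\label{eq:good}
1/\zeta(\sigma\pm iU)\ll U^{O(1)}\qquad(-1\le\sigma\le2),
\end{equation}
see \cite[Thm.~9.7]{Titchmarsh}.

\begin{prop}\label{prop:pole}
The function $F$ has a nonreal pole with $\sigma\ge1/2$.
\end{prop}
\begin{proof}
Suppose not. Then $Z$ vanishes, with at least the same multiplicity, at every
zero of $\zeta$ with $\sigma\ge1/2$. By the symmetry of the zeros,
$Z(s)Z(1-s)/\zeta(s)$ is holomorphic in the critical strip. Take $T,A,h_0$ from
Proposition~\ref{prop:spike}, and let $\eta=1/10$. Then
\[W(s)=\frac{s^2(s-1)^2}{(s+2)^4}\,\frac{D_T(s)\overline{D_T(1-\bar s)}}{\zeta(s)}\]
is holomorphic for $-\eta\le\sigma\le1+\eta$. It decays exponentially there, by
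\eqref{eq:stirling}, Lemma~\ref{lem:growth}, \eqref{eq:good} and the maximum
principle. Put $m(\sigma)=\int\abs{W(\sigma+it)}dt$. The three lines theorem,
applied to $\int W(s+it)\phi(t)dt$ with $\abs\phi=1$, gives
\begin{equation}\label{eq:threelines}
m(1/2)^2\le m(-\eta)\,m(1+\eta).
\end{equation}

Applying Proposition~\ref{prop:spike}(ii) to single points, and averaging it
over shifted arithmetic progressions, gives for $Q\le h\le2Q$
\[
\abs{\Theta(h\omega_S)}\le\min(AS,S^2/Q^2)T^{o(1)},\qquad
\int_Q^{2Q}\abs{\Theta(h\omega_S)}dh\le AQ\,T^{o(1)},
\]
where we also used \eqref{eq:trivial}. Let
$I_S(\sigma)=\int\abs{D_S(\sigma+it)}^2dt$. Plancherel's theorem and
\eqref{eq:ranges} yield, for $T_0\le S\le T$,
\[I_S(-\eta)\le A^2S\,T^{o(1)},\qquad I_S(1+\eta)\le AS^{2+2\eta}T^{o(1)}.\]
By Cauchy--Schwarz, $m(1+\eta)\le A^{3/2}T^{3/2+\eta+o(1)}$.

On $\sigma=-\eta$ we have $1/\zeta(s)\ll(1+\abs t)^{-1/2-\eta}$. For
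$S/2\le t\le S\le T$ we have $\abs{D_T}\asymp\abs{D_S}$, so this range
contributes at most $A^{3/2}S\,T^{o(1)}$ to $m(-\eta)$. The range $t\ge T$
obeys the same bound with $S=T$, and $t\le T_0$ contributes $O(1)$. Hence
$m(-\eta)\le A^{3/2}T^{1+o(1)}$, and \eqref{eq:threelines} gives
\[m(1/2)\le A^{3/2}T^{13/10+o(1)}.\]

On the other hand, Proposition~\ref{prop:spike}(i) gives
\[I_T(1/2)\ge(AT)^2h_0T^{-1-o(1)}=A^{3/2}T^{3/2-o(1)},\]
and the range $\abs t>T\log^2T$ is negligible in this integral. Weyl's bound
$\zeta(\frac12+it)\ll(1+\abs t)^{1/6+\eps}$ \cite[Thm.~5.12]{Titchmarsh} now
shows that $m(1/2)\ge A^{3/2}T^{4/3-o(1)}$. Since $4/3>13/10$, this is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
Let $\rho$ be a nontrivial zero of $\zeta$. There is a $K_0$ with the following
property. If a cone obtained by subdividing $\Cc$ has generators with
$\ell_v\ge K_0\ell_u$, then its function $F$ has a pole at $\rho$.
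\end{lemma}
\begin{proof}
The theta function of the cone is $g_ug_v+\sum\Delta_w$, summed over its
primitive vectors, all of which have $\ell_w\gg\ell_v$. We take Mellin
transforms along the positive real axis. By \eqref{eq:series} and
\eqref{eq:laurent}, $\Delta_w(x)$ minus its principal part at $0$ is
$O(\delta_w\Lambda_w^2\min(1,1/x))$. So the continued transform of
$\sum\Delta_w$ at $\rho$ is exponentially small in $\ell_v$. Next insert
\[g_u(x)=\frac1{2\pi\ell_ux}-\frac12+O(\ell_ux)\]
into $g_ug_v$. The transform of $g_v$ is
$(2\pi\ell_v)^{-s}\Gamma(s)\zeta(s)$, so the function $Z$ of the cone satisfies
\[
(2\pi)^{-\rho}\Gamma(\rho)Z(\rho)=
\frac{(2\pi\ell_v)^{1-\rho}}{2\pi\ell_u}
\Bigl(\Gamma(\rho-1)\zeta(\rho-1)+O_\rho\bigl(\ell_u^2/\ell_v^2\bigr)\Bigr).
\]
As $\zeta(\rho-1)\ne0$, we get $Z(\rho)\ne0$ when $\ell_v/\ell_u$ is large.
\end{proof}

\section{Recurrence of exponential polynomials}\label{sec:recurrence}
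Even on RH, the residues of $F$ may be enormous at close zeros. We therefore
need a form of Dirichlet's argument which does not involve the coefficients.
Its last step is the device of Ehlich and Zeller \cite{EZ}.

\begin{lemma}\label{lem:recurrence}
Let $f(\lambda)=\sum_jp_j(\lambda)e^{i\gamma_j\lambda}$, with real $\gamma_j$
and polynomials $p_j$ such that $\sum_j(1+\deg p_j)\le N$, where $N\ge2$. For
all $\lambda_0\in\RR$ and $\tau>0$ there is an integer $1\le n\le N^{O(N)}$
with
\[\abs{f(\lambda_0)}\le5\abs{f(\lambda_0+n\tau)}.\]
The implied constant is absolute.
\end{lemma}
\begin{proof}
Put $J=16N^2$ and $\xi=(4J)^{-2}$. By Dirichlet's theorem there is
$1\le n_0\le N^{O(N)}$ with $\abs{e^{i\gamma_jn_0\tau}-1}\le\xi/(2N)$ for all
$j$. Let $s_k=f(\lambda_0+kn_0\tau)$. By scaling, it suffices to show that
$\abs{s_0}\le5$ if $\abs{s_k}\le1$ for $1\le k\le J$.

Let $\nabla$ be the forward difference. The sequence $s_k$ is annihilated by a
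product of $N$ operators $\nabla-\epsilon_j$ with
$\abs{\epsilon_j}\le\xi/(2N)$. Hence
\[\abs{\nabla^rs_k}\le\sum_{i=1}^N(\xi/2)^i\abs{\nabla^{r-i}s_k}\qquad(r\ge N).\]
Since $\abs{\nabla^rs_1}\le2^N$ for $r<N$, induction gives
$\abs{\nabla^rs_1}\le2^N\xi^{r-N}$ for all $r$. In the same way
$\nabla^rs_0\to0$. So Newton's formula
$s_k=\sum_r\binom{k-1}r\nabla^rs_1$ holds for $k=0$ as well as for $k\ge1$.
For $0\le k\le J$ the terms with $r\ge2N$ contribute at most
\[2^N\sum_{r\ge2N}J^r\xi^{r/2}\le1.\]
The other terms form a polynomial $\mathcal P(k)$ of degree less than $2N$,
bounded by $2$ at $k=1,\dots,J$. Let $\mathcal S$ be the maximum of
$\abs{\mathcal P}$ on $[0,J]$. Markov's inequality gives
$\abs{\mathcal P'}\le2(2N)^2\mathcal S/J=\mathcal S/2$ on $[0,J]$. Thus
$\mathcal S\le2+\mathcal S/2$, so $\mathcal S\le4$ and $\abs{s_0}\le5$.
\end{proof}

\section{The error in counting simple closed geodesics}\label{sec:count}
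We now return to $E_\Cc$, for an arbitrary torus $X$ and sector $\Cc$.

\begin{thm}\label{thm:pm}
We have $E_\Cc(R)=\Omega_\pm(\sqrt R)$.
\end{thm}
\begin{proof}
Suppose that, for one choice of sign, $\kappa\sqrt r\pm E_\Cc(r)\ge0$ for all
large $r$. Up to an entire function,
\[
\Psi(s)=\int_1^\infty\frac{\kappa\sqrt r\pm E_\Cc(r)}{r^{s+1}}dr
\quad\text{equals}\quad
\frac\kappa{s-1/2}\pm\Bigl(\frac{F(s)}s-\frac{c_\Cc}{s-2}\Bigr).
\]
This is regular at every real $s>1/2$. By Landau's theorem
\cite[Lem.~15.1]{MV} the integral converges for $\sigma>1/2$, and
$\abs{\Psi(s)}\le\Psi(\sigma)+O(1)=\kappa/(\sigma-1/2)+O(1)$ as
$\sigma\to1/2$. So the pole $\rho$ in Proposition~\ref{prop:pole} lies on the
critical line, is simple, and has residue at most $\kappa\abs\rho$ in modulus.
This is impossible for small $\kappa$.
\end{proof}

To go further, let
\[G(z)=\sum_{n\ge1}\frac{\mu(n)}n\Theta^*(z/n),\qquad
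\Phi(s)=\frac{\omega_T^{-s}}{2\cos(\pi s/2)}.\]
The series converges absolutely on our rays by Lemma~\ref{lem:origin}, and
$\Phi(s)\ll e^{-\abs t/T}$ for $\abs\sigma\le3/4$. The functional equation
$\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s)$ gives
$D_T(s)/\zeta(1-s)=F(s)\Phi(s)$. By Mellin inversion,
\begin{equation}\label{eq:left}
G(h\omega_T)=\frac1{2\pi i}\int_{(-1/2)}F(s)\Phi(s)h^{-s}ds.
\end{equation}
The large value of $\Theta$ survives the passage to $G$.

\begin{lemma}\label{lem:G}
Let $0<\eps<1/2$. For all large $T$ in Proposition~\ref{prop:spike} there is
$h_1\in[1/T,T]$ with $h_1^{1/2}\abs{G(h_1\omega_T)}\ge T^{5/4-\eps}$.
\end{lemma}
\begin{proof}
With $z=h_0\omega_T$ we have
\[
\sum_{k\le T^\eps}\frac{G(z/k)}k=\Theta^*(z)+\sum_{n>T^\eps}\frac{c_n}n\Theta^*(z/n),
\qquad c_n=\sum_{k\mid n,\ k\le T^\eps}\mu(n/k)\ll n^{1/2}.
\]
Recall that $h_0\le T^{1/2+o(1)}$. By Lemma~\ref{lem:origin}, the terms with
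$h_0/n<h_T$ contribute $O(h_0)$. The other terms have $n\le T^{1/2+o(1)}$, so
replacing $\Theta^*$ by $\Theta$ in them costs $T^{1/2+o(1)}$, and the points
$h_0/n$ in any interval $[Q,2Q]$ are at least $Q/T$ apart. By
Proposition~\ref{prop:spike}(ii) the whole sum over $n$ is thus at most
$AT^{1-\eps/2+o(1)}$ in modulus, whereas $\abs{\Theta^*(z)}\ge AT^{1-o(1)}$.
Hence $\abs{G(z/k)}\ge AT^{1-o(1)}$ for some $k\le T^\eps$. For $h_1=h_0/k$ we
get
\[h_1^{1/2}\abs{G(h_1\omega_T)}\ge A^{3/4}T^{5/4-\eps/2-o(1)}.\qedhere\]
\end{proof}

\begin{thm}\label{thm:littlewood}
Assume RH. For every $\theta<1/4$,
\[\limsup_{R\to\infty}\frac{\abs{E_\Cc(R)}}{\sqrt R\,(\log\log R)^\theta}=\infty.\]
\end{thm}
\begin{proof}
Suppose this fails for some $0<\theta<1/4$. Since $E_\Cc(r)=-c_\Cc r^2$ for
small $r$, we then have
\[E_\Cc(e^\lambda)\ll e^{\lambda/2}b(\lambda)\quad(\lambda\in\RR),\qquad
b(\lambda)=(\log(\abs\lambda+3))^\theta.\]
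Note that $b(\lambda+\lambda')\ll b(\lambda)b(\lambda')$. For $1/2<\sigma<2$ we
have $F(s)=s\int_0^\infty E_\Cc(r)r^{-s-1}dr$. Fix a small $\eps>0$, take $T$
and $h_1$ from Lemma~\ref{lem:G}, and put
\[V(\lambda)=\frac1{2\pi i}\int_{(3/4)}F(s)\Phi(s)e^{(s-1/2)\lambda}ds.\]
For $\abs\sigma<1$, the function $\Phi$ is the Mellin transform of
$\pi^{-1}\omega_Tr/(1+\omega_T^2r^2)$. So $s\Phi(s)$ is the Mellin transform of
\[
\phi(r)=-\frac{\omega_Tr(1-\omega_T^2r^2)}{\pi(1+\omega_T^2r^2)^2}
\ll\frac r{(\abs{r-1}+1/T)^2}.
\]
It follows that, for all real $\lambda$,
\begin{equation}\label{eq:V}
V(\lambda)=e^{-\lambda/2}\int_0^\infty E_\Cc(re^\lambda)\phi(r)\frac{dr}r\ll Tb(\lambda).
\end{equation}

Choose $U\in[T^{1+\eps},T^{1+\eps}+1]$ satisfying \eqref{eq:good}. For a large
fixed integer $k$, let $\Pi(s)=1-((s-\frac12)/U)^{4k}$ and
\[
f(\lambda)=\sum_{\abs{\Im\rho}<U}\Res_{s=\rho}F(s)\Phi(s)\Pi(s)e^{(s-1/2)\lambda},
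\]
summed over the distinct nontrivial zeros. By RH, $f$ is of the form in
Lemma~\ref{lem:recurrence} with $N\ll U\log U$.

\emph{A large value of $f$.} Let $\lambda_0=-\log h_1$. Write $f(\lambda_0)$ as
an integral around the rectangle $-1/2\le\sigma\le3/4$, $\abs t\le U$. The
function $F$ is polynomially bounded on its horizontal sides and on both
vertical lines. The horizontal sides and the ranges $\abs t>U$ are therefore
negligible, because $\Phi\ll e^{-\abs t/T}$. Replacing $\Pi$ by $1$ costs
$O_k(T^{O(1)-4k\eps})$, which is $O(1)$ for large $k$. Hence \eqref{eq:left},
\eqref{eq:V} and Lemma~\ref{lem:G} give
\begin{equation}\label{eq:flarge}
\abs{f(\lambda_0)}=\abs{V(\lambda_0)-h_1^{1/2}G(h_1\omega_T)}+O(1)\gg T^{5/4-\eps}.
\end{equation}

\emph{An upper bound for large $\lambda$.} The kernel
$\psi(\lambda)=\frac1{2\pi}\int_{-U}^U\Pi(\frac12+it)e^{it\lambda}dt$ is
$O(U(1+U\abs\lambda)^{-2})$, since $\Pi(\frac12\pm iU)=0$. For
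$0<\eta\le1/4$ we may move the line defining $V$ to $\sigma=\frac12+\eta$, and
then
\[
\int_\RR V(\lambda')e^{-\eta\lambda'}\psi(\lambda-\lambda')d\lambda'
=\frac1{2\pi i}\int_{\frac12+\eta-iU}^{\frac12+\eta+iU}
F(s)\Phi(s)\Pi(s-\eta)e^{(s-\frac12-\eta)\lambda}ds.
\]
Let $\lambda\ge1$, and move the segment to $\sigma=-1/2$ along $t=\pm U$. The
three new sides contribute $O(T^B/\lambda)$ for some constant $B\ge1$,
uniformly in $\eta$. Now let $\eta\to0$. The residues tend to $f(\lambda)$. On
the left, dominated convergence applies by \eqref{eq:V} and the trivial bound
$V(\lambda')\ll_Te^{\lambda'/4}$. Thus
\begin{equation}\label{eq:fsmall}
f(\lambda)=(V*\psi)(\lambda)+O(1)\ll Tb(\lambda)\qquad(\lambda\ge T^B).
\end{equation}

Apply Lemma~\ref{lem:recurrence} with $\tau=2T^B$. It provides
$\lambda\ge T^B$ with $\abs{f(\lambda_0)}\le5\abs{f(\lambda)}$ and
$\log\lambda\ll U\log^2U\ll T^{1+2\eps}$. By \eqref{eq:flarge} and
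\eqref{eq:fsmall},
\[T^{1/4-\eps}\ll T^{\theta(1+2\eps)}.\]
This is false for small $\eps$ and large $T$.
\end{proof}

\begin{thm}\label{thm:cesaro}
If $1/2\le\vartheta<1$ and $\zeta(s)\ne0$ for $\sigma>\vartheta$, then
$\int_0^RE_\Cc(r)dr\ll R^{1+\vartheta+\eps}$.
\end{thm}
\begin{proof}
We may assume $\vartheta+\eps<1$. On $\sigma\ge\vartheta+\eps$, $\abs t\ge1$,
we have $1/\zeta(s)\ll\abs t^{\eps/4}$, by the argument of
\cite[\S14.2]{Titchmarsh}. In the same region $Z(s)\ll\abs t^{1-\eps/2}$, by
Lemma~\ref{lem:growth} and the Phragm\'en--Lindel\"of principle. So in
\[\int_0^RP_\Cc(r)dr=\frac1{2\pi i}\int_{(3)}F(s)\frac{R^{s+1}}{s(s+1)}ds\]
we may move the line to $\sigma=\vartheta+\eps$, where the integral converges
absolutely. The only pole crossed is at $s=2$, with residue $c_\Cc R^3/3$.
\end{proof}

It remains to specialize to the modular torus by means of
\eqref{eq:dictionary}. Theorem~\ref{thm:main}, and its analogue for each
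branch, follow from Theorems~\ref{thm:pm} and~\ref{thm:littlewood}.

If RH holds, Theorem~\ref{thm:branch} follows from
Theorem~\ref{thm:littlewood}. Otherwise fix a zero $\rho$ with $\Re\rho>1/2$,
and take $K_0$ from Lemma~\ref{lem:nonvanishing}, applied to the cone of
$(1,2,5)$. The condition $q\ge(3p)^{K_0}$ gives $\ell_v\ge K_0\ell_u$, so the
function $F$ of the branch has a pole at $\rho$. Hence $E_\Cc(R)$ is not
$O(R^\sigma)$ for any $\sigma<\Re\rho$, which is more than was claimed.

For Theorem~\ref{thm:average}, note that $dL_y=(2+O(y^{-2}))\,dy/y$, so
\eqref{eq:average} is equivalent to the bound in Theorem~\ref{thm:cesaro}.
That theorem gives one implication. Conversely, the bound implies by partial
integration that $F$ has no nonreal pole with $\sigma>\vartheta$. If this holds
for every branch, then Lemma~\ref{lem:nonvanishing}, applied to triples
$(1,q,r)$ with $q$ large, shows that $\zeta$ has no zero with
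$\sigma>\vartheta$.

\begin{thebibliography}{99}
\bibitem{Aigner} M.~Aigner, \emph{Markov's theorem and 100 years of the
uniqueness conjecture}, Springer, 2013.
\bibitem{BMNR} I.~B\'ar\'any, G.~Martin, E.~Naslund and S.~Robins,
\emph{Primitive points in rational polygons}, arXiv:1509.02201.
\bibitem{DLN} Doan, Li and Nguyen, \emph{McShane--Rivin norm balls and
simple-length multiplicities}, preprint, 2026.
\bibitem{EZ} H.~Ehlich and K.~Zeller, \emph{Schwankung von Polynomen zwischen
Gitterpunkten}, Math. Z. \textbf{86} (1964), 41--44.
\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of
Diophantine approximation: the lattice-points of a right-angled triangle},
Proc. London Math. Soc. (2) \textbf{20} (1922), 15--36.
\bibitem{Jurkat} W.~B. Jurkat, \emph{The Mertens conjecture and related general
$\Omega$-theorems}, Proc. Sympos. Pure Math. \textbf{24} (1973), 147--158.
\bibitem{KW} J.~Kaczorowski and K.~Wiertelak, \emph{Oscillations of the
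remainder term related to the Euler totient function}, J. Number Theory
\textbf{130} (2010), 2683--2700.
\bibitem{Littlewood} J.~E. Littlewood, \emph{Sur la distribution des nombres
premiers}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.
\bibitem{MR1} G.~McShane and I.~Rivin, \emph{A norm on homology of surfaces and
counting simple geodesics}, Internat. Math. Res. Notices (1995), 61--69.
\bibitem{MR2} G.~McShane and I.~Rivin, \emph{Simple curves on hyperbolic tori},
C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995), 1523--1528.
\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number
theory I}, Cambridge University Press, 2007.
\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, 2026.
\bibitem{Risager} M.~S. Risager, \emph{Counting Markov triples and simple
geodesics}, arXiv:2610.36069.
\bibitem{Titchmarsh} E.~C. Titchmarsh, \emph{The theory of the Riemann
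zeta-function}, 2nd ed., Oxford University Press, 1986.
\bibitem{Zagier} D.~Zagier, \emph{On the number of Markoff numbers below a
given bound}, Math. Comp. \textbf{39} (1982), 709--723.
\end{thebibliography}
\end{document}
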